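\documentclass[12pt]{amsart}
\usepackage{amssymb,times}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Notation}[Defn]{Notation}
\newtheorem{Remark}{Remark}
\newtheorem{Ex}[Remark]{Example}

\newcommand{\mf}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}
\renewcommand{\phi}{\varphi}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\sg}{\mathrm{s}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gram}{Gram}
\allowdisplaybreaks[1]

\title[Non-commutative Killip--Simon and Rakhmanov theorems]{The Killip--Simon and Rakhmanov theorems for non-commutative orthogonal polynomials}
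\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize, in spectral terms, the states on non-commutative polynomials whose recursion coefficients are a Hilbert--Schmidt perturbation of those of the free semicircular system. The characterization comes from an exact sum rule involving a Fuglede--Kadison determinant and a sum over bound states. We also prove Rakhmanov's theorem in several non-commuting variables, and recover the density of a state from its orthogonal polynomials.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
A probability measure $\mu$ on $\mf{R}$ with compact, infinite support is determined by the recursion
\[
x P_n = P_{n+1} + \beta_n P_n + \gamma_n P_{n-1}
\]
for its monic orthogonal polynomials. The semicircle law $\sigma$ on $[-2,2]$ has $\beta_n = 0$ and $\gamma_n = 1$. Two theorems describe the measures whose coefficients are close to these. Let $h$ be the density of the part of $\mu$ that is absolutely continuous with respect to $\sigma$, and let
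\[
G(t) = t - 1 - \log t.
\]
Killip and Simon \cite{KS} proved that
\begin{equation}
\label{KS}
\sum_{n \geq 0} \Bigl( \frac12 \beta_n^2 + G(\gamma_{n+1}) \Bigr) = - \int \log h \,d\sigma + \sum_{E} \int_2^{\abs{E}} \sqrt{x^2-4} \,dx,
\end{equation}
where $E$ runs over the points of the support outside $[-2,2]$. This identifies all $\mu$ for which $\beta_n$ and $\gamma_n - 1$ are square summable. Rakhmanov's theorem \cite{Rakh} applies even when both sides of \eqref{KS} are infinite: if $\mu$ is supported in $[-2,2]$ and $h > 0$ almost everywhere, then $\beta_n \to 0$ and $\gamma_n \to 1$. Denisov \cite{Den} showed that point masses outside $[-2,2]$, accumulating only at $\pm 2$, may be allowed.

\medskip\noindent
In non-commuting variables, the measure is replaced by a state $\phi$ on $\mf{C}\langle x_1, \ldots, x_d \rangle$. Anshelevich \cite{Ans} showed that a state with monic orthogonal polynomials is the joint distribution of operators $X = (X_1, \ldots, X_d)$ on a Fock space, built from $d^n \times d^n$ matrices $T_i^{(n)}$ and $C^{(n)}$ of recursion coefficients. This is a version of Favard's theorem, and it applies to every faithful state once $C^{(n)}$ is not required to be diagonal. The values $T_i^{(n)} = 0$, $C^{(n)} = 1$ give the free semicircular system $S$, with distribution $\tau$. Favard's theorem does not say how the asymptotics of the coefficients are reflected in the state, which is the main question of the one-variable theory.

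\medskip\noindent
We prove both theorems above for every $d$. The normal part of $\phi$ has a density $h$ with respect to $\tau$, which is an operator affiliated with the von Neumann algebra of $S$. Theorem~\ref{Thm:KS} states that
\begin{equation}
\label{Sum-rule}
\sum_{n \geq 0} \Bigl( \frac12 \sum_{i=1}^d \bigl\Vert T_i^{(n)} \bigr\Vert_2^2 + \Tr G(C^{(n+1)}) \Bigr) = - \tau(\log h) + F(X),
\end{equation}
and characterizes the Hilbert--Schmidt perturbations of $S$. Here $F(X)$ is a unitary invariant of the tuple $X$, given in Definition~\ref{Defn:F}. It is zero exactly when $\phi$ is a state on $C^\ast(S)$. When finite, it is a sum over irreducible summands of $X$, which replace the points $E$ in \eqref{KS}. Theorem~\ref{Thm:Rakhmanov} states that if $F(X) < \infty$ and $h$ has trivial kernel, then $T_i^{(n)} \to 0$ and $C^{(n)} - 1 \to 0$. Although these matrices have size $d^n$, they converge in the \emph{unnormalized} Hilbert--Schmidt norm. The same theorem expresses $h^{-1}$ as a limit of quadratic expressions in the orthogonal polynomials, as M\'at\'e, Nevai and Totik \cite{MNT} did for $d=1$. On the other hand, the literal analog of Denisov's theorem is false for $d \geq 2$ (Example~\ref{Ex:Denisov}).

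\medskip\noindent
Szeg\H{o}-type theorems are known for multi-Toeplitz kernels \cite{BCJ,GK} and subdiagonal algebras \cite{BL}, and \eqref{KS} is known for matrix measures in one variable \cite{DKS}. The closest earlier work is that of Austin \cite{Aus1,Aus2} on positive definite functions on free groups. He uses large deviations for random unitary matrices, in the spirit of \cite{GNR}, to write a series in Verblunsky coefficients as the logarithm of a Fuglede--Kadison determinant plus a ``zeroth-order entropy'' of the representation. So the general shape of \eqref{Sum-rule} is due to him. We also borrow three of his ideas: determinants attached to subtrees (which go back to Bowen \cite{Bow}), adding the trace to a singular state, and detecting tempered representations through compact perturbations. His zeroth-order entropy is a large deviation exponent, computed by applying the same series of coefficients to another state. Our formula for $F(X)$ involves only the operators $X_i$. This makes \eqref{Sum-rule} a spectral characterization, and it is needed in the proof of Theorem~\ref{Thm:Rakhmanov}, for which we know of no precedent in several non-commuting variables. The proofs use neither random matrices nor complex analysis. The determinant appears through Whitehead's lemma from algebraic $K$-theory.

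\section{Preliminaries}

\subsection{Recursion coefficients}
\noindent
Let $\mf{C}\langle \mb{x} \rangle$ be the $\ast$-algebra of polynomials in $d \geq 1$ non-commuting self-adjoint variables. Its monomials $x_{\vec{u}}$ are indexed by words $\vec{u}$. A state on the real polynomials, as in \cite{Ans}, extends uniquely to $\mf{C}\langle \mb{x} \rangle$. Inner products are linear in the second argument, and $\Tr$, $\norm{\cdot}_1$, $\norm{\cdot}_2$ are the unnormalized trace, trace norm and Hilbert--Schmidt norm.

\medskip\noindent
A \emph{tuple} $X$ consists of $d$ bounded self-adjoint operators on a separable Hilbert space $H$. We write $pf$ for $p(X) f$. A state is \emph{bounded} if $\phi(p) = \ip{\xi}{p\xi}$ for a tuple $X$ and a cyclic vector $\xi$. We will need to work with several vectors at once.

\begin{Notation}
A \emph{system} of size $k$ for $X$ is a column $\xi = (\xi_a) \in H^k$. Its \emph{moments} are the numbers $\ip{\xi_a}{x_{\vec{u}} \xi_b}$, and $[\xi]$ is the closed span of the vectors $x_{\vec{u}} \xi_a$. The system is \emph{faithful} if these vectors are linearly independent. For two systems in the same space, $(\xi, \eta)$ is their concatenation. For systems of the same size for $X$ and $X'$, $\xi \oplus \eta$ is the system $(\xi_a \oplus \eta_a)$ for $X \oplus X'$. Its moments are the sums of those of $\xi$ and $\eta$.
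\end{Notation}

\noindent
Let $V_n = V_n(\xi)$ be the span of the vectors $x_{\vec{u}} \xi_a$ with $\abs{\vec{u}} \leq n$, and let $D_n$ be their Gram determinant, the \emph{Hankel determinant} of $\xi$. Set $V_{-1} = 0$ and $D_{-1} = 1$. Let $\Pi_n$ be the projection onto $H_n = V_n \ominus V_{n-1}$. Define a surjection
\[
A^{(n+1)}: H_n^d \to H_{n+1}, \qquad (f_1, \ldots, f_d) \mapsto \sum_i \Pi_{n+1} X_i f_i.
\]
The \emph{recursion coefficients} of $\xi$ are
\[
T_i^{(n)} = \Pi_n X_i |_{H_n}, \qquad C^{(n+1)} = (A^{(n+1)})^\ast A^{(n+1)}.
\]
They are computed from the moments, so they make sense for unbounded states too. For a faithful state with monic orthogonal polynomials, $T_i^{(n)}$ has the matrix $(B_{i, \vec{w}, \vec{u}})$ of \cite{Ans} in the basis of those polynomials, and $C^{(n)}$ is diagonal with entries $C_{\vec{u}}$.

\begin{Defn}
With the convention $\log 0 = -\infty$, let
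\begin{gather*}
e_n(\xi) = \frac12 \sum_i \bigl\Vert T_i^{(n)} \bigr\Vert_2^2 + \Tr G(C^{(n+1)}) \in [0, \infty], \\
\I_n(\xi) = - \log D_0 + \sum_{m < n} e_m(\xi), \qquad \I(\xi) = \sup_n \I_n(\xi).
\end{gather*}
\end{Defn}

\noindent
Thus $\I_n(\xi) < \infty$ if and only if $D_n > 0$. Since $-\log t \geq 1 - t$,
\begin{equation}
\label{Lower}
\I(\xi) \geq k - \sum_a \norm{\xi_a}^2.
\end{equation}
If $[\xi] \perp [\eta]$, the coefficients of $(\xi, \eta)$ are direct sums, so $\I(\xi, \eta) = \I(\xi) + \I(\eta)$.

\subsection{Fock space}
Let $\mc{F}$ be the full Fock space of $\mf{C}^d$, with vacuum $\Omega$ and left creation and annihilation operators $a_i^+, a_i^-$, and let $S_i = a_i^+ + a_i^-$. If $\xi$ is faithful, the unitary parts of the operators $A^{(n)}$ identify $[\xi]$ with $\mc{F} \otimes \mf{C}^k$ in such a way that
\begin{equation}
\label{Fock}
X_i = C^{1/2} a_i^+ + T_i + a_i^- C^{1/2},
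\end{equation}
where $C$ and $T_i$ act as $C^{(n)}$ and $T_i^{(n)}$ on level $n$. Conversely, any uniformly bounded self-adjoint $T_i^{(n)}$ and positive invertible $C^{(n)}$ define a tuple by \eqref{Fock}, and a basis of level zero is a faithful system with these coefficients.

\medskip\noindent
The \emph{free continuation} $\xi^{[n]}$ of a faithful system is obtained by replacing $T_i^{(m)}$ with $0$ and $C^{(m+1)}$ with $1$ for all $m \geq n$. It has the same moments as $\xi$ up to degree $2n$, its operators have norms at most $3 \max(1, \norm{X_i})$, and $\I(\xi^{[n]}) = \I_n(\xi)$. We denote by $\Omega_k$ the system of the $k$ vacuum vectors for $S^{\oplus k}$. It has $\I_n(\Omega_k) = 0$ for all $n$.

\subsection{Densities}
Let $M$ be the von Neumann algebra generated by $S$. The vacuum state $\tau$ is a faithful trace on $M$, and $\mc{F} = L^2(M, \tau)$ \cite{VDN}. We also write $\tau$ for $\Tr \otimes \tau$ on $M_k(M)$.

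\medskip\noindent
For a tuple $X$, let $H_{\ac}$ be the closed span of the ranges of all bounded operators intertwining $S$ with $X$, and let $H_{\sg} = H_{\ac}^\perp$. The restriction $X_{\sg}$ of $X$ to $H_{\sg}$ is disjoint from $S$. Therefore \cite[Section 5]{Dix} the von Neumann algebra generated by $X \oplus S$ is
\[
N = M \oplus X_{\sg}'',
\]
where $M$ acts normally on $H_{\ac}$, and on any copies of $\mc{F}$ that we adjoin. We write $y_M$ for the first component of $y \in M_k(N)$. Note that $N$ preserves every subspace $[\xi]$, and contains the projection onto $H_{\sg}$.

\begin{Defn}
Decompose a system as $\xi = \xi_{\ac} + \xi_{\sg}$, and call it \emph{singular} if $\xi_{\ac} = 0$. The \emph{density} of $\xi$ is the positive $h \in L^1(M_k(M), \tau)$ such that
\[
\ip{\xi_{\ac}}{y \xi_{\ac}} = \tau(h y), \qquad y \in M_k(M).
\]
A tuple $X$ is \emph{tempered} if $\norm{p(X)} \leq \norm{p(S)}$ for all polynomials $p$, that is, if it defines a representation of $C^\ast(S)$. It is a \emph{bound state} if it is irreducible and not tempered, but the essential norm of each $p(X)$ is at most $\norm{p(S)}$.
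\end{Defn}

\noindent
For $d=1$, tempered means that the spectrum lies in $[-2,2]$, and a bound state is a real number outside this interval.

\medskip\noindent
Densities add under $\oplus$. The density of $y\xi$ is $y_M h y_M^\ast$, and every positive $h \in L^1$ is the density of a system for $S^{\oplus k}$. The number $\tau(\log h) \in [-\infty, \infty)$ is the logarithm of the Fuglede--Kadison determinant of $h$. This determinant is monotone on positive operators, is multiplicative on affiliated operators $y$ with $\tau(\log^+ \abs{y}) < \infty$, and equals $\abs{e^{\tau(y)}}$ at $e^y$ for bounded $y$ \cite{FK,HS}. We will use the truncations
\[
h_{(m)} = \min(\max(h, 1/m), m).
\]
As $m \to \infty$, we have $h_{(m)} \to h$ in $L^1$ and $\tau(\log h_{(m)}) \to \tau(\log h)$, while $h h_{(m)}^{-1}$ tends in $L^1$ to the support projection of $h$.

\subsection{Two trace inequalities}
For $s \geq 0$ define
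\[
\Psi(s) = \inf_{c > 0} \Bigl( c + \log \bigl( 1 + s^2/c \bigr) \Bigr).
\]
For $s = 2 \sinh t > 0$ the infimum is attained at $c = 1 - e^{-2t}$, so that $\Psi(s) = 2t + 1 - e^{-2t}$ and $\Psi'(s) = 2 e^{-t}$. In particular, for $a, b \geq 0$,
\begin{equation}
\label{Young}
\Psi(ab) \leq a^2 + \log(1 + b^2), \quad \text{with equality if } a^2 = \frac{b^2}{1+b^2}.
\end{equation}

\begin{Lemma}
\label{Lemma:Psi}
The following hold for finite rank operators between Hilbert spaces.
\begin{enumerate}
\item[(a)]
$\Tr \Psi(\abs{y+z}) \leq \Tr \Psi(\abs{y}) + \Tr \Psi(\abs{z})$ and $\Tr \Psi(\abs{z}) \leq 2 \norm{z}_1$.
\item[(b)]
If $R = yz$ or $R = zy$, then $\Tr \Psi(\abs{R}) \leq \Tr \abs{y}^2 + \Tr \log(1 + \abs{z}^2)$.
\end{enumerate}
Part (b) also holds for operators affiliated with $M$, with $\tau$ in place of $\Tr$.
\end{Lemma}

\begin{proof}
$\Psi$ is increasing and concave, $\Psi(0) = 0$, and $\Psi' \leq 2$. So (a) follows from Rotfel'd's inequality \cite[Theorem IV.2.14]{Bha}. Since $s \Psi'(s) = 2(1 - e^{-2t})$ increases, $\Psi(e^\lambda)$ is convex in $\lambda$. For such a function, Horn's inequality for singular values, in the form \cite[Theorem 4.2]{FaKo}, states that
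\[
\int \Psi(\mu_r(yz)) \,dr \leq \int \Psi(\mu_r(y) \mu_r(z)) \,dr,
\]
where $\mu_r$ is the singular value function. Now apply \eqref{Young}.
\end{proof}

\section{The sum rule}
\noindent
This section leads to Theorem~\ref{Thm:KS}. We first show that $\I$ is unchanged by row operations on a system, which produces the term $\tau(\log h)$. We then identify the remaining term.

\subsection{Hankel determinants}
For a finite-dimensional subspace $W \subset H$ with projection $P$, let
\[
\mc{E}(W) = \sum_i \Bigl( \norm{X_i P}_2^2 - \frac12 \norm{P X_i P}_2^2 \Bigr) \geq 0.
\]

\begin{Lemma}
\label{Lemma:Hankel}
If $D_{n-1} > 0$, then
\begin{equation}
\label{Hankel}
\I_n(\xi) = d \log D_{n-1} - \log D_n + \mc{E}(V_{n-1}) - d \dim V_{n-1}.
\end{equation}
Moreover, $\I$ is lower semicontinuous under convergence of moments.
\end{Lemma}

\begin{proof}
The ratio $D_m / D_{m-1}$ is the Gram determinant of the vectors $\Pi_m x_{\vec{u}} \xi_a$, $\abs{\vec{u}} = m$. These are the images under $A^{(m)}$ of $d$ copies of the corresponding vectors on level $m-1$. Hence $D_m / D_{m-1} = (D_{m-1} / D_{m-2})^d \det C^{(m)}$, and
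\[
D_n / D_{n-1}^d = D_0 \prod_{m=1}^n \det C^{(m)}.
\]
Since each $X_i$ is block tridiagonal,
\[
\mc{E}(V_{n-1}) = \frac12 \sum_{m<n} \sum_i \bigl\Vert T_i^{(m)} \bigr\Vert_2^2 + \sum_{m=1}^n \Tr C^{(m)}.
\]
The sizes of $C^{(1)}, \ldots, C^{(n)}$ add up to $d \dim V_{n-1}$, and \eqref{Hankel} follows.

So $\I_n$ is a continuous function of the moments where $D_n > 0$. At a point where $D_n = 0$, let $m \leq n$ be the first index with $D_m = 0$. By \eqref{Hankel}, $\I_m$ tends to $+\infty$ as we approach this point, and $\I_n \geq \I_m$. Thus $\I$ is a supremum of continuous functions with values in $(-\infty, \infty]$.
\end{proof}

\begin{Lemma}
\label{Lemma:Row}
Let $\xi'$ be obtained from $\xi$ by replacing $\xi_a$ with $\xi_a + p \xi_b$, where $a \neq b$ and $p$ is a polynomial. Then $\I(\xi') = \I(\xi)$.
\end{Lemma}

\begin{proof}
If $\xi$ is not faithful, neither is $\xi'$, and both sides are infinite. So let $\xi$ be faithful, and let $\mc{D} = \bigcup_n V_n$, which is the same for both systems. Each $f \in \mc{D}$ is uniquely a linear combination of the entries of $\xi$ plus $\sum_i X_i f_i$ with $f_i \in \mc{D}$, and the $f_i$ have smaller degree than $f$.

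For a finite-dimensional $W \subset \mc{D}$ with basis $w$, let $W^+$ be the space with basis $(\xi, X_1 w, \ldots, X_d w)$. Call $W$ \emph{admissible} if $W \subset W^+$, and put
\[
\I_W(\xi) = d \log \det \Gram(w) - \log \det \Gram(\xi, X_1 w, \ldots, X_d w) + \mc{E}(W) - d \dim W.
\]
This does not depend on the basis $w$. The space $V_{n-1}$ is admissible, and $\I_{V_{n-1}} = \I_n$ by \eqref{Hankel}.

We claim that $\I_W \leq \I_{W'}$ for admissible $W \subset W'$. If $f \in W' \setminus W$ has minimal degree, then the $f_i$ lie in $W'$ and hence in $W$. So $f \in W^+$ and $W + \mf{C} f$ is admissible. By induction we may therefore assume that $W' = W \oplus \mf{C} f$, for a unit vector $f \in W^+ \ominus W$. Let $P, P^+$ be the projections onto $W, W^+$, and let $\Gamma$ be the $d \times d$ Gram matrix of the vectors $(1 - P^+) X_i f$. Then
\[
\I_{W'} - \I_W = - \log \det \Gamma + \sum_i \Bigl( \norm{(1-P) X_i f}^2 - \frac12 \ip{f}{X_i f}^2 \Bigr) - d.
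\]
Since $\norm{(1-P) X_i f}^2 \geq \Gamma_{ii} + \ip{f}{X_i f}^2$, this is at least $\Tr G(\Gamma) \geq 0$. The claim follows, and so $\I(\xi) = \sup_W \I_W(\xi)$ over all admissible $W$.

Now take $W = V_n(\xi)$ with $n \geq \deg p$. The families $(\xi, X_1 w, \ldots, X_d w)$ and $(\xi', X_1 w, \ldots, X_d w)$ differ by a linear transformation of determinant one. So $W$ is admissible for $\xi'$, and $\I(\xi') \geq \I_W(\xi') = \I_{n+1}(\xi)$. Hence $\I(\xi') \geq \I(\xi)$, and the roles of $\xi$ and $\xi'$ can be exchanged.
\end{proof}

\begin{Prop}
\label{Prop:Chain}
Let $\theta^\perp$ be the entrywise projection of a system $\theta$ onto $[\xi]^\perp$. Then
\[
\I(\xi, \theta) = \I(\xi) + \I(\theta^\perp).
\]
\end{Prop}

\begin{proof}
Choose matrices of polynomials $p_m$ with $p_m \xi \to \theta - \theta^\perp$. Then $(\xi, \theta - p_m \xi) \to (\xi, \theta^\perp)$ and $(\xi, \theta^\perp + p_m \xi) \to (\xi, \theta)$. By Lemma~\ref{Lemma:Row} and lower semicontinuity, each of $\I(\xi, \theta)$ and $\I(\xi, \theta^\perp)$ is at most the other. Finally, $[\xi] \perp [\theta^\perp]$.
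\end{proof}

\begin{Prop}
\label{Prop:Det}
Let $\xi$ be a system of size $k$ with density $h$.
\begin{enumerate}
\item[(a)]
For invertible $y \in M_k(N)$, $\I(y \xi) = \I(\xi) - \tau(\log y_M y_M^\ast)$.
\item[(b)]
$\I(\Omega_k \oplus \xi_{\sg}) \geq 0$, and $\I(\xi) = - \tau(\log h) + \I(\Omega_k \oplus \xi_{\sg})$.
\end{enumerate}
\end{Prop}

\begin{proof}
(a). By Proposition~\ref{Prop:Chain}, the value of $\I$ on a system of size $2k$ is unchanged by unipotent block triangular matrices over $M_k(N)$. Whitehead's lemma is the identity
\[
\begin{pmatrix} y & 0 \\ 0 & y^{-1} \end{pmatrix} = w(y) w(-1), \qquad
w(y) = \begin{pmatrix} 1 & y \\ 0 & 1 \end{pmatrix} \begin{pmatrix} 1 & 0 \\ -y^{-1} & 1 \end{pmatrix} \begin{pmatrix} 1 & y \\ 0 & 1 \end{pmatrix}.
\]
Adjoin a copy of $\Omega_k$ orthogonal to $H$, and apply this matrix to $(\xi, y \Omega_k)$. The result is $(y\xi, \Omega_k)$, so
\[
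\I(y \xi) = \I(\xi) + \delta(y_M), \qquad \text{where } \delta(z) = \I(z \Omega_k).
\]
Taking $\xi = z' \Omega_k$ gives $\delta(z z') = \delta(z) + \delta(z')$. Since $\delta(1) = 0$ and $\delta > -\infty$, $\delta$ is a homomorphism from $GL_k(M)$ to $\mf{R}$. For self-adjoint $a$ and rational $t$, \eqref{Lower} now gives
\[
t \, \delta(e^a) = \delta(e^{ta}) \geq k - \tau(e^{2ta}) = -2t \, \tau(a) + O(t^2).
\]
Letting $t \to 0$ from both sides, $\delta(e^a) = -2 \tau(a)$. The moments of $z \Omega_k$ depend only on $z z^\ast$, so $\delta(z) = - \tau(\log z z^\ast)$.

\medskip\noindent
(b). Let $L = \I(\Omega_k \oplus \xi_{\sg})$. By (a),
\begin{equation}
\label{Scale}
L = \I(\Omega_k \oplus \varepsilon \xi_{\sg}) \qquad \text{for all } \varepsilon > 0,
\end{equation}
so $L \geq 0$ by \eqref{Lower}. Again by (a),
\begin{align*}
\I(h_{(m)}^{1/2} \Omega_k \oplus \xi_{\sg}) & = L - \tau(\log h_{(m)}), \\
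\I(h_{(m)}^{-1/2} \xi_{\ac} + \xi_{\sg}) & = \I(\xi) + \tau(\log h_{(m)}).
\end{align*}
The second left-hand side is bounded below uniformly in $m$, by \eqref{Lower}. So if $\tau(\log h) = -\infty$, then $\I(\xi) = \infty$, as claimed. Otherwise $h$ has full support, and the moments of these two systems converge to those of $\xi$ and of $\Omega_k \oplus \xi_{\sg}$, respectively. Lower semicontinuity gives $\I(\xi) \leq L - \tau(\log h)$ and $L \leq \I(\xi) + \tau(\log h)$.
\end{proof}

\subsection{The bound state functional}

\begin{Defn}
\label{Defn:F}
A \emph{test pair} $(g, Y)$ for a tuple $X$ consists of an invertible contraction $g$ and a tuple $Y$, both on $H$, such that $1-g$ and all $X_i - Y_i$ have finite rank. Let $R : H^d \to H$ be the row with entries $R_i = g X_i g^{-1} - Y_i$, which has finite rank. Define
\[
\Phi_X(g, Y) = \frac12 \sum_i \Tr (X_i^2 - Y_i^2) - (d-1) \log \det (g^\ast g) - \Tr \Psi(\abs{R}),
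\]
and let $F(X)$ be the supremum of $\Phi_X$ over all test pairs.
\end{Defn}

\begin{Remark}
\label{Remark:F}
Since $\Phi_X(1, X) = 0$, we have $F(X) \geq 0$. Direct sums of test pairs show that $F(X \oplus X') \geq F(X) + F(X')$. If $U$ is unitary and $1-U$ has finite rank, then $\Phi_X(Ug, UYU^\ast) = \Phi_X(g, Y)$, so it suffices to consider positive $g$. By Lemma~\ref{Lemma:Psi}(a), $\Phi_X$ is a trace norm continuous function of $1-g$ and $X_i - Y_i$.
\end{Remark}

\noindent
The next proposition shows that $F(X)$ is the largest amount by which $\I$ can increase when a system for $X$ is added.

\begin{Prop}
\label{Prop:Add}
Let $X$ be a tuple on $H$.
\begin{enumerate}
\item[(a)]
Let $\eta$ be a system for a tuple $X^0$, with $\I_{n+1}(\eta) < \infty$, and let $\zeta$ be a system of the same size for $X$. Let $J_i$ be the compression of $X_i^0$ to $V = V_n(\eta)$, and define $v : V \to H$ by $v(p \eta_a) = p \zeta_a$. Then
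\begin{equation}
\label{Pair}
g = (1 + v v^\ast)^{-1/2}, \qquad Y_i = g (X_i + v J_i v^\ast) g
\end{equation}
is a test pair, and $\I_{n+1}(\eta \oplus \zeta) \leq \I_{n+1}(\eta) + \Phi_X(g, Y)$.
\item[(b)]
For every number $\lambda < F(X)$ there are a system $\eta$ with $\I(\eta) < \infty$ and a system $\zeta$ for $X$ such that $\I(\eta \oplus \zeta) > \I(\eta) + \lambda$.
\end{enumerate}
\end{Prop}

\begin{proof}
(a). Since $v$ has finite rank, $(g, Y)$ is a test pair. Since $D_{n+1}(\eta) > 0$, the formula for $v$ defines a map on $V_{n+1}(\eta) = V \oplus K$, where $K = H_{n+1}(\eta)$. Let $w$ be its restriction to $K$. Write $X_i^0|_V = J_i + A_i$ with $A_i : V \to K$, so that
\[
X_i v = v J_i + w A_i.
\]
Put $g_0 = (1 + v^\ast v)^{-1/2}$ and $u = g v = v g_0$. Since $g^{-1} - g = v u^\ast$,
\begin{equation}
\label{R}
R_i = g (X_i v - v J_i) u^\ast = g w A_i u^\ast.
\end{equation}
Thus $R = g w \hat{A}$, where $\hat{A} = (A_1 u^\ast, \ldots, A_d u^\ast)$.

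We compare the terms of \eqref{Hankel} for $\eta \oplus \zeta$ and for $\eta$. For the determinants,
\[
\frac{D_n(\eta \oplus \zeta)}{D_n(\eta)} = \det g^{-2}, \qquad
\frac{D_{n+1}(\eta \oplus \zeta)}{D_{n+1}(\eta)} = \det (1 + v v^\ast + w w^\ast) = \det g^{-2} \det (1 + \abs{g w}^2).
\]
The space $V_n(\eta \oplus \zeta)$ is the graph of $v$. This is the range of the first column of the unitary operator $U$ on $V \oplus H$ given below, and we define $J_i', B_i$ by the second equation:
\[
U = \begin{pmatrix} g_0 & -u^\ast \\ u & g \end{pmatrix}, \qquad
U^\ast \begin{pmatrix} J_i & 0 \\ 0 & X_i \end{pmatrix} U = \begin{pmatrix} J_i' & B_i^\ast \\ B_i & Y_i \end{pmatrix}.
\]
Then
\begin{align*}
\mc{E}(V_n(\eta \oplus \zeta)) & = \sum_i \Bigl( \frac12 \norm{J_i'}_2^2 + \norm{B_i}_2^2 + \norm{A_i g_0}_2^2 \Bigr), \\
\mc{E}(V) & = \sum_i \Bigl( \frac12 \norm{J_i}_2^2 + \norm{A_i}_2^2 \Bigr).
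\end{align*}
Because $1-U$ has finite rank, $U^\ast (J_i \oplus X_i)^2 U - (J_i \oplus X_i)^2$ has trace zero. That is,
\[
\norm{J_i'}_2^2 + 2 \norm{B_i}_2^2 - \norm{J_i}_2^2 = \Tr(X_i^2 - Y_i^2).
\]
Using also $1 - g_0^2 = u^\ast u$, we obtain the identity
\begin{multline}
\label{Exact}
\I_{n+1}(\eta \oplus \zeta) - \I_{n+1}(\eta) = \frac12 \sum_i \Tr (X_i^2 - Y_i^2) - (d-1) \log \det g^2 \\
- \Bigl( \Vert \hat{A} \Vert_2^2 + \Tr \log (1 + \abs{gw}^2) \Bigr).
\end{multline}
By Lemma~\ref{Lemma:Psi}(b), the last bracket is at least $\Tr \Psi(\abs{R})$.

\medskip\noindent
(b). Take a test pair with $g$ positive and $\Phi_X(g, Y) > \lambda$. Let $V \subset H$ be a finite-dimensional subspace, with projection $P$, containing the ranges of $1-g$ and of all $Q_i = Y_i - g X_i g$. Replace $g$ by $g' = g(1 - \varepsilon P)$ and $Y_i$ by $g' X_i g' + Q_i$. For small $\varepsilon$ the inequality $\Phi_X > \lambda$ persists, so we may assume that $1-g$ is invertible on $V$.

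Let $v = (g^{-2} - 1)^{1/2}|_V$. Then $u = gv$ is an invertible operator on $V$, so there are self-adjoint $J_i$ on $V$ with $u J_i u^\ast = Q_i$, and \eqref{Pair} holds. Let $A$ be an invertible operator on $V^d$, to be chosen. Let $\eta$ be an orthonormal basis of $V$, regarded as the system for the tuple \eqref{Fock} on $\mc{F} \otimes V$ with $T_i^{(0)} = J_i$, $C^{(1)} = A^\ast A$, and all later coefficients equal to those of $S$. Let $\zeta_a = v \eta_a$. We are in the situation of (a) with $n = 0$, and $K$ can be identified with $V^d$ so that $(A_1, \ldots, A_d) = A$.

By \eqref{R}, $R$ is supported on $V^d$. Let $s_j$ be the eigenvalues of $\abs{R}$ on that space. Given any $c_j > 0$, we can choose $A$ so that $\hat{A}|_{V^d}$ is diagonal in an eigenbasis of $\abs{R}$, with entries $\sqrt{c_j}$. The last bracket in \eqref{Exact} then equals $\sum_j (c_j + \log(1 + s_j^2/c_j))$, which can be made arbitrarily close to $\Tr \Psi(\abs{R})$. Thus for a suitable $A$,
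\[
\I(\eta \oplus \zeta) \geq \I_1(\eta \oplus \zeta) > \I_1(\eta) + \lambda = \I(\eta) + \lambda. \qedhere
\]
\end{proof}

\begin{Prop}
\label{Prop:F}
Let $\xi$ be a system of size $k$ for $X$, with $[\xi] = H$.
\begin{enumerate}
\item[(a)]
$F(X) = \I(\Omega_k \oplus \xi_{\sg})$. Hence $\I(\xi) = -\tau(\log h) + F(X)$.
\item[(b)]
If $X = \bigoplus_j X^{(j)}$, then $F(X) = \sum_j F(X^{(j)})$.
\item[(c)]
$F(X) = 0$ if and only if $X$ is tempered.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\theta = \Omega_k \oplus \xi_{\sg}$. Since $N$ preserves $[\theta]$ and contains the projection onto $H_{\sg}$, we have $[\theta] = \mc{F}^{\oplus k} \oplus H_{\sg}$.

\medskip\noindent
(a). Proposition~\ref{Prop:Add}(a) with $\eta = \Omega_k$ gives $\I(\theta) \leq F(X)$. By Proposition~\ref{Prop:Add}(b), the reverse inequality will follow from
\[
\I(\eta \oplus \zeta) \leq \I(\eta \oplus \zeta_{\sg}) \leq \I(\eta) + \I(\theta)
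\]
for all systems $\eta$ and all systems $\zeta$ for $X$. The first inequality holds by Proposition~\ref{Prop:Det}(b), since the two systems have the same singular part and the first has the larger density. For the second, work in $[\eta] \oplus [\theta]$ and apply Proposition~\ref{Prop:Chain} to $(\eta \oplus \zeta_{\sg}, \theta)$ in both orders. Since the entries of $\zeta_{\sg}$ lie in $[\theta]$, we get
\[
\I(\theta) + \I(\eta) = \I(\eta \oplus \zeta_{\sg}) + \I(\theta^\perp),
\]
where $\theta^\perp$ is the projection of $\theta$ onto $[\eta \oplus \zeta_{\sg}]^\perp$. This projection fixes $\Omega_k$ and commutes with $N$. So $\theta^\perp$ is the sum of $\Omega_k$ and a singular system, and $\I(\theta^\perp) \geq 0$ by Proposition~\ref{Prop:Det}(b). The last assertion also follows from Proposition~\ref{Prop:Det}(b).

\medskip\noindent
(b). The projection $\xi^{(j)}$ of $\xi$ is cyclic for $X^{(j)}$. For a finite sum, apply (a) to the concatenation of the $\xi^{(j)}$, and use the additivity of $\I$ on orthogonal systems. By trace norm continuity, $F(X)$ is in general the supremum of the values of $F$ on the finite partial sums.

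\medskip\noindent
(c). If $X$ is tempered, $\xi_{\sg}$ defines a positive functional on $M_k(C^\ast(S))$. By the Hahn--Banach theorem, it is a weak$^\ast$ limit of normal positive functionals $\tau(b_m \,\cdot\,)$. Systems for $S^{\oplus k}$ with densities $1 + b_m$ then converge to $\theta$ in moments. So
\[
\I(\theta) \leq \liminf_m \bigl( -\tau(\log(1 + b_m)) \bigr) \leq 0.
\]
Conversely, let $F(X) = 0$. By \eqref{Scale},
\[
\sum_n e_n(\Omega_k \oplus \varepsilon \xi_{\sg}) = \log \det (1 + \varepsilon^2 \Gram(\xi_{\sg})) \to 0 \qquad \text{as } \varepsilon \to 0.
\]
By \eqref{Fock}, $S^{\oplus k} \oplus X_{\sg}$ is unitarily equivalent to tuples arbitrarily close in norm to $S^{\oplus k}$. So $X_{\sg}$ is tempered. The restriction of $X$ to $H_{\ac}$ always is.
\end{proof}

\noindent
The three conditions in part (d) of the following theorem correspond to the quasi-Szeg\H{o}, Blumenthal--Weyl and Lieb--Thirring conditions of \cite{KS}.

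\begin{Thm}
\label{Thm:KS}
For every bounded state on $\mf{C}\langle \mb{x} \rangle$, with tuple $X$ and density $h$, the sum rule \eqref{Sum-rule} holds in $[0, \infty]$. For an arbitrary state $\phi$, the following are equivalent:
\begin{enumerate}
\item[(a)]
$\phi$ is faithful and
\[
\sum_{n \geq 0} \Bigl( \sum_i \bigl\Vert T_i^{(n)} \bigr\Vert_2^2 + \bigl\Vert C^{(n+1)} - 1 \bigr\Vert_2^2 \Bigr) < \infty.
\]
\item[(b)]
$\phi$ is faithful, and in the representation \eqref{Fock} each $X_i - S_i$ is Hilbert--Schmidt.
\item[(c)]
$\phi$ is bounded, $\tau(\log h) > -\infty$, and $F(X) < \infty$.
\item[(d)]
$\phi$ is bounded, and
\begin{enumerate}
\item[(i)] $\tau(\log h) > -\infty$,
\item[(ii)] $X$ is the direct sum of a tempered tuple and at most countably many bound states $X^{(j)}$,
\item[(iii)] $\sum_j F(X^{(j)}) < \infty$.
\end{enumerate}
\end{enumerate}
In particular, for a state on $C^\ast(S)$ the left-hand side of \eqref{Sum-rule} equals $-\tau(\log h)$, whatever the singular part of the state.
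\end{Thm}

\begin{proof}
For a state $D_0 = 1$, so \eqref{Sum-rule} and the last sentence follow from Proposition~\ref{Prop:F}(a,c).

\medskip\noindent
(a) $\Leftrightarrow$ (b). By \eqref{Fock},
\[
\sum_i \norm{X_i - S_i}_2^2 = \sum_{n, i} \bigl\Vert T_i^{(n)} \bigr\Vert_2^2 + 2 \sum_n \bigl\Vert (C^{(n)})^{1/2} - 1 \bigr\Vert_2^2.
\]

\medskip\noindent
(a) $\Leftrightarrow$ (c). The function $G(t)$ is comparable to $(t-1)^2$ near $1$, is bounded away from zero elsewhere, and is infinite at $0$. So (a) says that the left-hand side of \eqref{Sum-rule} is finite. It implies boundedness by \eqref{Fock}. Both terms on the right of \eqref{Sum-rule} are non-negative, since $\tau(h) \leq 1$.

\medskip\noindent
(c) $\Rightarrow$ (d). By (b), $p(X) - p(S)$ is compact for every polynomial $p$. So the kernel $\mc{J}$ of the quotient map $C^\ast(X \oplus S) \to C^\ast(S)$ acts on $H$ by compact operators. Therefore $\overline{\mc{J} H}$ is a direct sum of subspaces irreducible under $\mc{J}$ \cite[Section 1.4]{Arv}. Each has the form $\overline{\mc{J} f}$, and so is invariant under $X$. On it $\mc{J}$ acts non-trivially and by compact operators, so it carries a bound state. On $(\mc{J} H)^\perp$ the ideal acts by zero, so there $X$ is tempered. Condition (iii) follows from Proposition~\ref{Prop:F}(b).

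\medskip\noindent
(d) $\Rightarrow$ (c). Apply Proposition~\ref{Prop:F}(b,c).
\end{proof}

\section{Rakhmanov's theorem}
\noindent
In this section $\phi$ is a faithful bounded state, with tuple $X$, cyclic vector $\xi$ and density $h$. Both sides of \eqref{Sum-rule} may be infinite. We will compare $\phi$ with its free continuations, whose densities we compute first.

\begin{Notation}
Choose polynomials $p_{\vec{u}}$ so that for each $m$, the vectors $p_{\vec{u}} \xi$ with $\abs{\vec{u}} = m$ form an orthonormal basis of $H_m$. For $n \geq 1$ and $\abs{\vec{u}} = n-1$, define the polynomial $r_{i, \vec{u}}$ by $r_{i, \vec{u}} \xi = \Pi_n X_i p_{\vec{u}} \xi$. The \emph{Tur\'an polynomial} of $\phi$ is
\begin{multline*}
q_n = \sum_{\abs{\vec{u}} = n} p_{\vec{u}}^\ast p_{\vec{u}} - \sum_i \sum_{\abs{\vec{u}} = n-1} p_{\vec{u}}^\ast x_i r_{i, \vec{u}}
+ \sum_i \sum_{\abs{\vec{u}} = \abs{\vec{v}} = n-1} \phi(r_{i, \vec{v}}^\ast r_{i, \vec{u}}) \, p_{\vec{u}}^\ast p_{\vec{v}} \\
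- (d-1) \sum_{\abs{\vec{u}} < n} p_{\vec{u}}^\ast p_{\vec{u}}.
\end{multline*}
For $d = 1$ this is $p_n^2 - \sqrt{\gamma_n} \, x p_{n-1} p_n + \gamma_n p_{n-1}^2$.
\end{Notation}

\begin{Prop}
\label{Prop:Turan}
The density $h_n$ of the free continuation $\xi^{[n]}$ is $q_n(S)^{-1}$.
\end{Prop}

\begin{proof}
Let $\psi$ be a positive functional close to $\phi$ in degrees up to $2n$. For $\abs{\vec{u}}, \abs{\vec{v}} < n$, form the matrices
\[
\Gamma = \bigl(\psi(p_{\vec{u}}^\ast p_{\vec{v}})\bigr), \qquad
K_i = \bigl(\psi(p_{\vec{u}}^\ast x_i p_{\vec{v}})\bigr), \qquad
L_i = \bigl(\psi(p_{\vec{u}}^\ast x_i^2 p_{\vec{v}})\bigr),
\]
and let $\Gamma^+$ be defined like $\Gamma$ but with $\abs{\vec{u}}, \abs{\vec{v}} \leq n$. By \eqref{Hankel}, up to an additive constant $\I_n(\psi)$ equals
\[
d \log \det \Gamma - \log \det \Gamma^+ + \sum_i \Bigl( \Tr \Gamma^{-1} L_i - \frac12 \Tr (\Gamma^{-1} K_i)^2 \Bigr).
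\]
At $\psi = \phi$, where $\Gamma^+ = 1$, its derivative in a direction $\dot{\psi}$ is
\[
d \Tr \dot{\Gamma} - \Tr \dot{\Gamma}^+ + \sum_i \Bigl( \Tr (\dot{L}_i - \dot{K}_i K_i) - \Tr \bigl( (L_i - K_i^2) \dot{\Gamma} \bigr) \Bigr).
\]
Set $r_{i, \vec{u}} = 0$ for $\abs{\vec{u}} < n-1$. Then $x_i p_{\vec{u}} = \sum_{\vec{v}} p_{\vec{v}} (K_i)_{\vec{v} \vec{u}} + r_{i, \vec{u}}$. Hence $\Tr (\dot{L}_i - \dot{K}_i K_i) = \sum_{\vec{u}} \dot{\psi}(p_{\vec{u}}^\ast x_i r_{i, \vec{u}})$ and $(L_i - K_i^2)_{\vec{v} \vec{u}} = \phi(r_{i, \vec{v}}^\ast r_{i, \vec{u}})$. So the derivative is $-\dot{\psi}(q_n)$. It is real for every Hermitian $\dot{\psi}$, so $q_n = q_n^\ast$.

Now let $\eta = \xi^{[n]}$, and let $y \in M$ act as zero on the singular part. By Proposition~\ref{Prop:Det}(a), for real $s$,
\[
\I_n(e^{sy} \eta) \leq \I(e^{sy} \eta) = \I_n(\eta) - 2 s \operatorname{Re} \tau(y),
\]
with equality at $s=0$. The derivatives at $s=0$ therefore agree, and $\operatorname{Re} \ip{\eta}{q_n y \eta} = \operatorname{Re} \tau(y)$. Using $iy$ as well, $\tau(h_n q_n(S) y) = \tau(y)$ for all $y \in M$.
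\end{proof}

\noindent
The next lemma will show that the bound states have no effect on distant levels.

\begin{Lemma}
\label{Lemma:Escape}
Let $X'$ be a tuple with $F(X') < \infty$, and let $(g_n, Y_n)$ be test pairs for it. Suppose that $g_n \geq \gamma$ for a scalar $\gamma > 0$, and that $g_n \to \gamma$ and $Y_{n,i} \to X_i'$ strongly. Then
\[
\limsup_n \Phi_{X'}(g_n, Y_n) \leq 0.
\]
\end{Lemma}

\begin{proof}
Fix a test pair $(g, Y)$, and denote by $R$ and $R_n$ the rows attached to $(g, Y)$ and $(g_n, Y_n)$. The row attached to the test pair $(g_n g, Y_n + Y - X')$ has entries
\[
R_{n,i} + R_i + (g_n Q_i g_n^{-1} - Q_i), \qquad Q_i = g X_i' g^{-1} - X_i'.
\]
Since $Q_i$ has finite rank, the last term tends to zero in trace norm. Next,
\[
\Tr \bigl( X_i'^2 - (Y_{n,i} + Y_i - X_i')^2 \bigr) = \Tr (X_i'^2 - Y_{n,i}^2) + \Tr (X_i'^2 - Y_i^2) - 2 \Tr \bigl( (Y_{n,i} - X_i')(Y_i - X_i') \bigr),
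\]
and the last trace tends to zero because $Y_i - X_i'$ has finite rank. The determinant is multiplicative, so Lemma~\ref{Lemma:Psi}(a) gives
\[
F(X') \geq \Phi_{X'}(g_n, Y_n) + \Phi_{X'}(g, Y) - o(1).
\]
Now choose $\Phi_{X'}(g, Y)$ close to the finite number $F(X')$.
\end{proof}

\begin{Thm}
\label{Thm:Rakhmanov}
Let $\phi$ be a faithful bounded state on $\mf{C}\langle \mb{x} \rangle$ with $F(X) < \infty$; this holds, for example, if $\phi$ extends to $C^\ast(S)$. Let $\kappa$ be the trace of the projection onto the kernel of $h$. Then
\begin{equation}
\label{Rakhmanov}
\limsup_{n \to \infty} \Bigl( \sum_i \bigl\Vert T_i^{(n)} \bigr\Vert_2^2 + \bigl\Vert C^{(n+1)} - 1 \bigr\Vert_2^2 \Bigr) \leq 34 \, \kappa.
\end{equation}
If $h$ has trivial kernel, then $T_i^{(n)}$ and $C^{(n)} - 1$ tend to zero in Hilbert--Schmidt norm, and moreover $q_n(S) \to h^{-1}$ in measure.
\end{Thm}

\begin{proof}
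Let $Z_n = h^{1/2} q_n(S) h^{1/2}$, and fix $t > 0$. By Proposition~\ref{Prop:Turan} and the multiplicativity of the determinant,
\[
\Lambda_n(t) := \tau(\log(1 + t Z_n)) = \tau(\log(h_n + t h)) - \tau(\log h_n).
\]
Consider the systems
\[
\eta_n = \xi^{[n]} \oplus \sqrt{t} \, \xi_{\ac}, \qquad \theta_n = \eta_n \oplus \sqrt{t} \, \xi_{\sg} = \xi^{[n]} \oplus \sqrt{t} \, \xi.
\]

\medskip\noindent
\emph{Step 1.} We show that
\begin{equation}
\label{Upper}
\limsup_n \bigl( e_n(\theta_n) + \Lambda_n(t) \bigr) \leq \log(1+t).
\end{equation}
Up to degree $2n$, the moments of $\theta_n$ are $1+t$ times those of $\xi$. So
\[
\I_{n+1}(\theta_n) = \I_n(\xi) - \log(1+t) + e_n(\theta_n).
\]
The systems $\eta_n$ and $\xi^{[n]}$ have the same singular part, so by Proposition~\ref{Prop:Det}(b),
\[
\I_{n+1}(\eta_n) \leq \I(\eta_n) = \I_n(\xi) - \Lambda_n(t).
\]
By Proposition~\ref{Prop:Add}(a), $\I_{n+1}(\theta_n) \leq \I_{n+1}(\eta_n) + \Phi_{X_{\sg}}(g_n, Y_n)$, with $(g_n, Y_n)$ given by \eqref{Pair}. Since $F(X_{\sg}) \leq F(X) < \infty$, \eqref{Upper} will follow once these pairs are shown to satisfy the hypotheses of Lemma~\ref{Lemma:Escape}.

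The vector $\xi' = \sqrt{1+t} \, \xi_{\ac} + \xi_{\sg}$ is cyclic in $H$, and has the same moments as $\eta_n$ up to degree $2n$. So we may identify $V_n(\eta_n)$ with $V_n(\xi')$, whose projections $P_n$ increase to $1$. Then $v = \sqrt{t} \, P_{\sg}|_{V_n(\xi')}$, where $P_{\sg}$ is the projection onto $H_{\sg}$. The compressions $J_i$ are bounded uniformly in $n$ and agree with $X_i$ on $V_{n-1}(\xi')$, so $J_i P_n \to X_i$ strongly. Thus $v v^\ast \leq t$, and on $H_{\sg}$ we have $v v^\ast \to t$ and $v J_i v^\ast \to t X_i$ strongly. By \eqref{Pair}, the hypotheses hold with $\gamma = (1+t)^{-1/2}$.

\medskip\noindent
\emph{Step 2.} We show that
\begin{equation}
\label{Lower-Lambda}
\liminf_n \Lambda_n(t) \geq (1 - \kappa) \log(1+t).
\end{equation}
Denote by $b_f$ the density of a vector $f \in H$. Let $f = p \xi$ for a polynomial $p$, so that $b_f = p(S) h p(S)^\ast$. Apply Lemma~\ref{Lemma:Psi}(b) to $y = p(S) h_n^{1/2}$ and $z = \sqrt{t} \, h_n^{-1/2} h^{1/2}$. Here $\abs{z}^2 = t Z_n$ and $(yz)(yz)^\ast = t b_f$. For $n \geq \deg p$ we also have $\tau(\abs{y}^2) \leq \norm{p \xi^{[n]}}^2 = \norm{f}^2$. Therefore
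\[
\liminf_n \Lambda_n(t) \geq \tau \bigl( \Psi (\sqrt{t b_f}) \bigr) - \norm{f}^2.
\]
The right-hand side is continuous in $f$. Indeed, $b_f$ and its singular value function depend continuously on $f$ in $L^1$, and $\vert \Psi(\sqrt{a}) - \Psi(\sqrt{b}) \vert \leq 2 \abs{a-b}^{1/2}$. So the inequality holds for all $f \in H$. Take $f = \sqrt{r} \, h_{(m)}^{-1/2} \xi_{\ac}$ with $r = t/(1+t)$. As $m \to \infty$, $b_f$ tends to $r$ times the support projection of $h$. The right-hand side then tends to $(1-\kappa)(\Psi(\sqrt{rt}) - r)$, which equals $(1-\kappa) \log(1+t)$ by the equality case of \eqref{Young}.

\medskip\noindent
\emph{Step 3.} Take $t = 1$. By \eqref{Upper} and \eqref{Lower-Lambda}, $\limsup_n e_n(\theta_n) \leq \kappa \log 2$. Write $T_i, C$ for the coefficients $T_i^{(n)}, C^{(n+1)}$ of $\xi$, and $T_i', C'$ for those of $\theta_n$. The state of $\theta_n / \sqrt{2}$ is the average of the states of $\xi^{[n]}$ and $\xi$, and all three have the same orthonormal polynomials up to degree $n$. So the matrices of $\Pi_n X_i \Pi_n$ and $\Pi_n X_i X_j \Pi_n$ are averaged. The latter is $C_{ij} + T_i T_j + \Pi_n X_i \Pi_{n-1} X_j \Pi_n$, whose last term is common to the three states. With $\Theta = (T_i T_j)_{i,j}$, it follows that
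\[
T_i' = \frac12 T_i, \qquad C' = \frac12 (1 + C) + \frac14 \Theta.
\]
Put $\alpha = \sum_i \norm{T_i}_2^2$ and $\beta = \Tr G(C')$, so that $e_n(\theta_n) = \alpha/8 + \beta$. For large $n$ this is at most $3/4$. Then $\alpha \leq 6$, and $C' \leq 3$ because $G(3) > 3/4$. On $(0,3]$ we have $G(x) \geq (x-1)^2/6$, so $\norm{C'-1}_2^2 \leq 6 \beta$. Since $\Theta \geq 0$, also $\norm{\Theta}_2 \leq \Tr \Theta = \alpha$. From $C - 1 = 2(C'-1) - \Theta/2$ we get
\[
\alpha + \norm{C-1}_2^2 \leq \alpha + 48 \beta + \alpha^2/2 \leq 48 \, e_n(\theta_n).
\]
This proves \eqref{Rakhmanov}, since $48 \log 2 < 34$.

\medskip\noindent
\emph{Step 4.} Let $\kappa = 0$. By \eqref{Upper} and \eqref{Lower-Lambda}, $\Lambda_n(t) \to \log(1+t)$ for every $t > 0$. Let $\nu$ be a weak limit point of the distributions of $Z_n (1 + Z_n)^{-1}$ on $[0,1]$. Passing to the limit in $\Lambda_n(t) - \Lambda_n(1)$,
\[
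\int_0^1 \log \bigl( 1 + (t-1) x \bigr) \,d\nu(x) = \log \frac{1+t}{2}.
\]
Differentiating once and twice at $t=1$ shows that $\nu$ has mean $1/2$ and variance zero. So $Z_n \to 1$ in measure. Multiplication of affiliated operators is continuous in measure, and therefore $q_n(S) = h^{-1/2} Z_n h^{-1/2} \to h^{-1}$.
\end{proof}

\begin{Ex}
Let $d = 1$, and let $X$ be a real number $E$. With $s = E - Y$,
\[
\Phi_X(g, Y) = E s - s^2/2 - \Psi(\abs{s}).
\]
For $s > 0$ the derivative of $s^2/2 + \Psi(s)$ is $\sqrt{s^2+4}$. So $F(E) = \int_2^{\abs{E}} \sqrt{x^2-4} \,dx$ for $\abs{E} > 2$, and \eqref{Sum-rule} becomes \eqref{KS}.

For general $d$, let $(t_i) \in \mf{R}^d$ be a unit vector, and let $E_j$ be the eigenvalues of $\sum_i t_i X_i$ outside $[-2,2]$. Use the test pairs $g = 1$, $Y_i = X_i - t_i Q$, where $Q$ has finite rank and is diagonal in the corresponding eigenvectors. The same calculation gives the Lieb--Thirring inequality
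\[
\frac43 \sum_j (\abs{E_j} - 2)^{3/2} \leq F(X).
\]
\end{Ex}

\begin{Ex}
For $d \geq 2$ we have no closed form for the supremum $F(X)$ in general, and it is not determined by these eigenvalues. Let $C^{(1)}$ be a scalar $c \in (0,1)$, and let all other coefficients be those of $S$. This state has monic orthogonal polynomials, and $\norm{\sum_i t_i X_i} \leq 2$ for every unit vector $(t_i)$. By Proposition~\ref{Prop:Turan} and \eqref{Sum-rule},
\[
h^{-1} = 1 - d + dc + \Bigl( \frac1c - 1 \Bigr) \sum_i S_i^2, \qquad F(X) = d \, G(c) + \tau(\log h).
\]
As $c \to 0$, $F(X) \geq (d-1) \log(1/c) - O(1)$. So for small $c$ there is a bound state.
\end{Ex}

\begin{Ex}
\label{Ex:Denisov}
For $d \geq 2$, the assumption $F(X) < \infty$ in Theorem~\ref{Thm:Rakhmanov} cannot be replaced by condition (d)(ii) of Theorem~\ref{Thm:KS}, as it can for $d=1$ \cite{Den}. Let $\phi(p) = \frac12 \tau(p(S)) + \frac12 p(0)$. This state is faithful, $h = 1/2$, and $X = S \oplus 0$. Taking $Y = 0$ and $g \to 0$ shows that $F(0) = \infty$. So the one-dimensional summand is a bound state, and it is the only one.

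Suppose that $T_i^{(n)} \to 0$ and $C^{(n)} - 1 \to 0$, even just in operator norm. Let $f \neq 0$ satisfy $X_i f = 0$ for all $i$, and put $f_n = \Pi_n f$. By \eqref{Fock},
\[
C^{1/2} a_i^+ f_{n-1} = - T_i f_n - a_i^- C^{1/2} f_{n+1}.
\]
Take the $\ell^2$ norm over all $i$ and all $n > m$. Since $\sum_i a_i^- a_i^+ = d$ and $\sum_i a_i^+ a_i^- \leq 1$, we get
\[
\bigl( \sqrt{d} - o(1) \bigr) \Bigl\Vert \sum_{n \geq m} f_n \Bigr\Vert \leq \bigl( 1 + o(1) \bigr) \Bigl\Vert \sum_{n \geq m} f_n \Bigr\Vert \qquad \text{as } m \to \infty.
\]
So $f_n = 0$ for large $n$. Then $f = p\xi$ for a non-zero polynomial $p$, and $x_1 p \xi = 0$ contradicts faithfulness. Thus for $d \geq 2$, adding a single point mass to $\tau$ destroys the convergence of the recursion coefficients.
\end{Ex}

\end{document}
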